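\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dz}[1]{\langle#1\rangle}
\newcommand{\Bad}{\mathbf{Bad}}

\title[Exact approximation at the critical order]{Exact approximation at the critical order with random denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study approximation in $\R^n$ by rationals whose denominators lie in a sparse random set, at the order where Dirichlet's theorem becomes sharp. In every dimension and for every norm, we find the exact Hurwitz constant, show that every smaller constant is attained, and compute the Hausdorff dimension of the corresponding sets of exact approximation. The results extend to nondegenerate analytic manifolds and to self-similar sets. We also prove that badly approximable numbers exist for the squares and for the primes once an arbitrarily small proportion of them is deleted at random.
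\end{abstract}

\maketitle

\section{Introduction}

Fix a norm on $\R^n$, let $V$ be the volume of its unit ball, and write $\dz{y}$ for the distance from $y$ to $\Z^n$. For a set of denominators $\cQ\subset\N$ and a non-increasing function $\psi\colon[1,\infty)\to(0,\infty)$, put
\[
W_\cQ(\psi)=\{x\in\R^n\ :\ \dz{qx}<q\psi(q)\ \text{for infinitely many}\ q\in\cQ\}.
\]
The points of \emph{exact order} $\psi$ are the elements of
\[
E_\cQ(\psi)=W_\cQ(\psi)\setminus\bigcup_{c<1}W_\cQ(c\psi).
\]
Their study goes back to Jarn\'ik~\cite{jarnik}. After work of Bugeaud~\cite{bugeaud} and of Bugeaud and Moreira~\cite{bm} on the real line, Bandi and de Saxc\'e~\cite{bds} obtained the following result; see \cite{hlw} for matrices.

\begin{theorem}[Bandi and de Saxc\'e]
For the supremum norm, if $\psi(s)=o(s^{-\frac{n+1}{n}})$, then $E_\N(\psi)$ is non-empty and has the same Hausdorff dimension as $W_\N(\psi)$.
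\end{theorem}

This leaves out the critical order $\psi(s)=cs^{-\frac{n+1}{n}}$, where three questions arise. What is the supremum of the constants $c$ that occur, known as the \emph{Hurwitz constant}? Which smaller constants occur? What is the dimension of the set of points with a given constant?

For $n=1$ these questions are the subject of theorems of Hurwitz, Hall~\cite{hall} and Moreira~\cite{moreira}. For $n\geq2$, Kleinbock~\cite{kleinbock} showed that the constants are dense below their supremum, and all sufficiently small ones are now known to occur~\cite{hallray}. According to \cite{kleinbock}, however, the supremum itself is known only for the Euclidean plane~\cite{dm}. For sparse sets of denominators even less is known. For the squares, the question of whether some $x$ satisfies $\liminf l\dz{l^2x}>0$ is open, as far as we know. Moshchevitin~\cite{mosh}, using the method of Peres and Schlag~\cite{ps}, obtained this with $l\log l$ in place of $l$.

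\bigskip
We answer the three questions when $\cQ$ is a sparse random set. Let $\delta\colon[1,\infty)\to(0,\frac12]$ be continuous, non-increasing and $C^1$ for large $s$, with
\[
\lim_{s\to\infty}\delta(s)=0
\qquad\text{and}\qquad
\lim_{s\to\infty}\frac{-s\delta'(s)}{\delta(s)}=\theta\in[0,1).
\]
The decay of $\delta$ may be arbitrarily slow. Let $\cQ$ contain each integer $q$ independently with probability $\delta(q)$, and set
\[
h=n+1-\theta,\qquad \psi_0(s)=\big(s^{n+1}\delta(s)\big)^{-1/n},\qquad
c_\cQ(x)=\liminf_{q\in\cQ,\ q\to\infty}\frac{\dz{qx}}{q\psi_0(q)}.
\]

\begin{theorem}[Hurwitz constant and dimension at the critical order]\label{thm:hurwitz}
Let $c_*=(h/V)^{1/n}$. Almost surely, the following two statements hold.
\begin{enumerate}[label=(\alph*)]
\item Every $x$ in $\R^n$ satisfies $c_\cQ(x)\leq c_*$.
\item For every $c$ in $(0,c_*)$, the sets $E_\cQ(c\psi_0)$, $\{c_\cQ=c\}$ and $\{c_\cQ\geq c\}$ all have Hausdorff dimension
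\[
n\Big(1-\frac{c^n}{c_*^n}\Big).
\]
\end{enumerate}
In particular, the Lagrange spectrum $c_\cQ(\R^n)$ is an interval with endpoints $0$ and $c_*$.
\end{theorem}

For instance, let $n=1$. In Cram\'er's model of the primes, where $\delta(s)=1/\log s$ for large $s$, every real number satisfies
\[
\liminf_{q\in\cQ}\frac{q}{\log q}\dz{qx}\leq1,
\]
and each $c\in(0,1)$ is attained on a set of dimension $1-c$. In the Erd\H{o}s--R\'enyi model of the squares, where $\delta(s)=1/(2\sqrt s)$ and $\cQ=\{q_1<q_2<\cdots\}$, every real number satisfies $\liminf l\dz{q_lx}\leq\frac32$, and each $c\in(0,\frac32)$ is attained on a set of dimension $1-\frac23c$.

\bigskip
Theorem~\ref{thm:hurwitz} is a special case of a result that allows oscillating functions and subsets of $\R^n$. Let $\Bad$ be the set of $x$ with $\inf_{q\geq1}q^{1/n}\dz{qx}>0$. We call a compact set $F\subset\R^n$ \emph{admissible of dimension} $\alpha>0$ if
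\[
\dim_H(F\cap\Bad)=\overline{\dim}_B\,F=\alpha,
\]
where $\overline{\dim}_B$ is the upper box dimension. Examples are cubes~\cite{schmidt}, closed coordinate balls in analytic nondegenerate submanifolds~\cite{beresnevich}, and attractors of irreducible systems of similarities with the open set condition~\cite{kw}, such as the middle-third Cantor set.

\begin{theorem}[Hausdorff dimension of points of exact critical order]\label{thm:main}
Let $F$ be admissible of dimension $\alpha$, and let $\psi$ be non-increasing, with $\psi/\psi_0$ bounded away from $0$ and $\infty$. Put
\[
\sigma=\limsup_{Q\to\infty}\frac{V}{\log Q}\int_1^Q\Big(\frac{\psi(s)}{\psi_0(s)}\Big)^n\frac{ds}{s}
\qquad\text{and}\qquad
D(c)=\alpha-\frac{n\sigma}{h}\,c^n.
\]
Almost surely, the following holds for every $c>0$.
\begin{enumerate}[label=(\alph*)]
\item If $D(c)<0$, then $F\subset W_\cQ(c\psi)$ and $F\cap E_\cQ(c\psi)=\varnothing$.
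\item If $D(c)>0$, then
\[
\dim_H\big(F\cap E_\cQ(c\psi)\big)=\dim_H\big(F\setminus W_\cQ(c\psi)\big)=D(c).
\]
\end{enumerate}
\end{theorem}

Thus the Hurwitz constant of $F$ is $c_*(\alpha/n)^{1/n}$, and depends on $F$ only through its dimension.

Much less randomness is needed if one asks only for a positive constant. The next result concerns the actual squares and primes.

\begin{theorem}[Squares and primes after a small random deletion]\label{thm:squares}
Let $q_l$ be the $l$-th prime, or let $q_l=l^m$ for a fixed integer $m\geq2$. Delete each index $l$ independently with probability $\tau\in(0,1)$, and let $\mathcal L$ be the set of remaining indices. For each $c>0$, almost surely,
\[
\dim_H\Big\{x\in\R\ :\ \liminf_{l\in\mathcal L}\ l\dz{q_lx}\geq c\Big\}\ \geq\ 1-2c\log\frac1\tau.
\]
In particular, the numbers for which this lower limit is positive almost surely form a set of dimension one.
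\end{theorem}

All three theorems rely on randomness. They do not determine the Hurwitz constant for $\cQ=\N$, and they do not settle the problem for the full sequence of squares.

\bigskip
The closest model for Theorem~\ref{thm:main} is Dvoretzky's problem of covering the circle by independent random arcs. There Shepp~\cite{shepp} found the covering criterion, and Kahane~\cite[Chapter~11]{kahane} computed the dimension of the uncovered set. We borrow the second moment method of Billard and Kahane, and Kahane's use of positive martingales to build random measures~\cite{kahane2}. Khintchine-type theorems for a different model of random fractions were proved by Ram\'irez~\cite{ramirez}.

Two difficulties here are absent from Dvoretzky's problem. First, the expected number of good approximations to $x$ depends on the Diophantine properties of $x$, and it may stay constant over long ranges of denominators. Proposition~\ref{prop:uniform} shows that, in total, no point has asymptotically fewer than the volume predicts. Secondly, one random denominator acts on the whole of $\R^n$, so distant points are correlated. Lemma~\ref{lem:common} shows that a strong correlation forces the two points to satisfy approximate linear relations of bounded height. Both results are proved through Dani's correspondence~\cite{dani}, as in \cite{bds}, by following successive minima along a diagonal orbit in the manner of Schmidt and Summerer~\cite{ss}.

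\section{Diagonal orbits and the expected number of approximations}

Fix $\theta_1\in(\theta,1)$. Changing $\delta$ on a bounded interval affects only finitely many elements of $\cQ$. After replacing $\delta$ by $\min(\delta,\delta(s_0))$ for a large $s_0$, we may therefore assume that
\begin{equation}\label{eq:delta}
m^{-\theta_1}\leq\frac{\delta(ms)}{\delta(s)}\leq1\qquad(m,s\geq1).
\end{equation}
The function $\eps(s)=s\psi_0(s)=(s\delta(s))^{-1/n}$ then satisfies
\begin{equation}\label{eq:eps}
m^{-1/n}\leq\frac{\eps(ms)}{\eps(s)}\leq m^{-(1-\theta_1)/n}\qquad(m,s\geq1).
\end{equation}
From now on $\psi$ and $F$ are as in Theorem~\ref{thm:main}. Implied constants may depend on these data and on parameters that have been fixed, but not on the points or the scales under consideration.

\subsection{The lattices attached to a point}

Put $d=n+1$. For an integer $k\geq0$, let
\[
\delta_k=\delta(e^k),\qquad \eps_k=\eps(e^k),\qquad r_k=\psi_0(e^k)=e^{-k}\eps_k,\qquad I_k=\N\cap(e^k,e^{k+1}].
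\]
Note that $\log r_k\sim-\frac hnk$. To a point $x$ in $\R^n$ we attach the lattice
\[
\Lambda_k(x)=\big\{\big(e^{-k}q,\ \eps_k^{-1}(p-qx)\big)\ :\ q\in\Z,\ p\in\Z^n\big\}\subset\R^d.
\]
It has covolume $\delta_k$, and its dual is
\[
\Lambda_k^*(x)=\big\{\big(e^k(m_0+m\cdot x),\ \eps_km\big)\ :\ m_0\in\Z,\ m\in\Z^n\big\}.
\]
We use three standard facts on the Euclidean successive minima $\lambda_1\leq\dots\leq\lambda_N$ of a lattice $\Lambda\subset\R^N$, see \cite{cassels}:
\begin{enumerate}[label=(G\arabic*)]
\item\label{g1} $\lambda_1\cdots\lambda_N\asymp\operatorname{covol}\Lambda$;
\item\label{g2} $\lambda_1(\Lambda^*)\lambda_N(\Lambda)\asymp1$;
\item\label{g3} a ball of fixed radius centered at $0$ contains $\asymp\prod_i\max(1,\lambda_i^{-1})$ points of $\Lambda$.
\end{enumerate}
By Dani's correspondence, the unimodular lattices $\delta_k^{-1/d}\Lambda_k(x)$ stay in a compact set when $x\in\Bad$. More precisely, call $B\subset\R^n$ \emph{uniformly badly approximable} if $q^{1/n}\dz{qx}$ is bounded away from zero for $q\geq1$ and $x\in B$. Then
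\begin{equation}\label{eq:bad}
\lambda_i(\Lambda_k(x))\asymp\delta_k^{1/d}\qquad(x\in B,\ k\geq0,\ 1\leq i\leq d).
\end{equation}

The expected number of $q\in\cQ\cap I_k$ that approximate $x$ to order $c\psi$ is
\[
H_k(x;c)=\sum_{q\in I_k}\delta(q)\,\one_{\{\dz{qx}<cq\psi(q)\}}.
\]
We compare it with $c^nS_k$, where
\[
S_k=V\int_{e^k}^{e^{k+1}}\delta(s)(s\psi(s))^n\,ds .
\]
One has $S_k\asymp1$ and $\sigma=\limsup_K\frac1K\sum_{k<K}S_k$.

\begin{lemma}\label{lem:count}
Let $c$ vary in a bounded subset of $(0,\infty)$. If $k$ is large and $\lambda_d(\Lambda_k(x))\leq1$, then
\[
H_k(x;c)=c^nS_k+O\big(\lambda_d(\Lambda_k(x))\big).
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_d(\Lambda_k(x))$ and $\rho(u)=cu\psi(e^ku)/r_k$. Since $\psi$ is monotone and comparable to $\psi_0$, the supremum and the total variation of $\rho$ on $[1,e]$ are $O(1)$. For $v\in(1,e]$ let
\[
\Omega_v=\{(u,y)\in\R\times\R^n\ :\ 1<u\leq v,\ \norm y<\rho(u)\}.
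\]
Cutting $[1,e]$ into intervals of length $\lambda$, one sees that the points within distance $O(\lambda)$ of $\partial\Omega_v$ fill a volume $O(\lambda)$. The lattice has a fundamental domain of diameter $O(\lambda)$, so
\[
\delta_k\,\#(\Lambda_k(x)\cap\Omega_v)=V\int_1^v\rho(u)^n\,du+O(\lambda).
\]
For $k$ large, each $q$ gives at most one point of $\Lambda_k(x)\cap\Omega_e$. The non-increasing function $u\mapsto\delta(e^ku)/\delta_k$ on $(1,e]$ is an average of indicator functions of intervals $(1,v]$. Averaging the last estimate accordingly, and using $\delta_ke^k\eps_k^n=1$, gives the lemma.
\end{proof}

\subsection{A lower bound valid at every point}

Lemma~\ref{lem:count} says nothing when $\lambda_d(\Lambda_k(x))$ is large, and for some $x$ this happens at all large scales. Nevertheless, we have the following.

\begin{proposition}\label{prop:uniform}
For each $c>0$, uniformly in $x\in\R^n$ as $K\to\infty$,
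\[
\sum_{k<K}H_k(x;c)\ \geq\ c^n\sum_{k<K}S_k-o(K).
\]
\end{proposition}

The proof rests on two lemmas. The first one says that scales with a large last minimum are paid for by many approximations.

\begin{lemma}\label{lem:deep}
For each $c>0$, one has
\[
\sum_{k<K}\lambda_d(\Lambda_k(x))\ll K+\sum_{k<K}H_k(x;c).
\]
\end{lemma}

\begin{proof}
Choose $\kappa>0$ with $\kappa\psi_0\leq c\psi$. Let $P_k$ be the set of $(q,p)\in\N\times\Z^n$ with $q\leq e^k$ and $\norm{qx-p}<\kappa\eps_k$. There are $O(1)$ vectors $p$ with $\norm p<\kappa\eps_k$, so \ref{g1} and \ref{g3} give
\[
\lambda_d(\Lambda_k(x))\leq\prod_i\max(\lambda_i,1)\ll\delta_k\prod_i\max(1,\lambda_i^{-1})\ll1+\delta_k\#P_k.
\]
We bound $\sum_{k<K}\delta_k\#P_k$ by grouping the multiples of each primitive pair $(q,p)$.

Let $\beta=\norm{x-p/q}$. If $m(q,p)\in P_k$ with $k<K$, then
\begin{equation}\label{eq:multiples}
mq\leq e^K\qquad\text{and}\qquad\beta<\kappa\psi_0(mq).
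\end{equation}
The positive integers satisfying \eqref{eq:multiples} form an interval $\{1,\dots,M\}$, which we may assume to be non-empty. Suppose that $m(q,p)\in P_k$ and $e^k>(M+1)q$. Then $M+1$ violates the second condition in \eqref{eq:multiples}, so
\[
\eps_k>\frac{mq\beta}{\kappa}\geq\frac m{M+1}\,\eps((M+1)q).
\]
By \eqref{eq:eps}, this forces $e^k\leq(M+1)q\,\big(\frac{M+1}m\big)^{n/(1-\theta_1)}$. Since also $e^k\geq mq$, the pair $m(q,p)$ belongs to $P_k$ for $O(\log\frac{2M}m)$ values of $k<K$, and for those $\delta_k\leq\delta(mq)$. By \eqref{eq:delta}, the total contribution of the multiples of $(q,p)$ is
\[
\ll\delta(Mq)\sum_{m\leq M}\Big(\frac Mm\Big)^{\theta_1}\log\frac{2M}m\ \ll\ M\delta(Mq)\ \leq\ \sum_{m\leq M}\delta(mq).
\]
Summing over primitive pairs, we obtain the sum of $\delta(q)$ over all pairs $(q,p)$ with $1\leq q\leq e^K$ and $\norm{qx-p}<\kappa\eps(q)$. Each $q$ occurs in $O(1)$ such pairs, so this sum is $\ll1+\sum_{k<K}H_k(x;c)$.
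\end{proof}

The second lemma says that the last minimum is rarely of moderate size. It depends in an essential way on the assumption that $\delta$ tends to zero.

\begin{lemma}\label{lem:band}
For each $A\geq1$, the number of $k<K$ with $A^{-1}\leq\lambda_1(\Lambda_k^*(x))\leq A$ is $o(K)$, uniformly in $x$.
\end{lemma}

\begin{proof}
Write $\ell_i(k)=\log\lambda_i(\Lambda_k^*(x))$. Fix an integer $J\geq2$ and put $U_j=J^j(1+\log A)$ for $0\leq j\leq J$. The implied constants below do not depend on $A$ or $J$.

For each $k$, at most $d$ of the $J$ intervals $(U_j,U_{j+1}]$ contain some $\ell_i(k)$. We can therefore choose $j<J$ such that $(U_j,U_{j+1}]$ contains no $\ell_i(k)$, except for at most $dK/J$ values of $k<K$. By \ref{g1}, $\sum_i\ell_i(k)=-\log\delta_k+O(1)$. Hence there is $k_*$, independent of $x$, such that $\ell_d(k)>U_J$ for $k\geq k_*$. Let $\mathcal G$ be the set of non-exceptional $k\in[k_*,K)$ with $|\ell_1(k)|\leq\log A$.

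Identify each $\Lambda_k^*(x)$ with $\Z^d$ through $(m_0,m)$. For $k\in\mathcal G$, let $\Gamma_k\subset\Z^d$ be the primitive sublattice spanned by the vectors of length at most $e^{U_j}$ in $\Lambda_k^*(x)$. Its rank lies between $1$ and $n$, and it contains all vectors of length at most $e^{U_{j+1}}$. When $k$ changes by one, lengths change by a factor at most $e$. Therefore
\[
\Gamma_k=\Gamma_{k'}\qquad\text{if}\quad k,k'\in\mathcal G\ \text{and}\ |k-k'|\leq U_{j+1}-U_j.
\]

Now fix a sublattice $\Gamma$ of rank $r$, with $1\leq r\leq n$. Its covolume in $\Lambda_k^*(x)$ has the form $(a_k^2+b_k^2)^{1/2}$, where $a_k=a\eps_k^r$ and $b_k=be^k\eps_k^{r-1}$ for some $a,b\geq0$. By \eqref{eq:eps},
\[
a_{k+1}\leq e^{-(1-\theta_1)/n}a_k\qquad\text{and}\qquad b_{k+1}\geq e^{1/n}b_k.
\]
If $k\in\mathcal G$ and $\Gamma_k=\Gamma$, then all the minima of $\Gamma$ lie in $[A^{-1},e^{U_j}]$, so $|\log\max(a_k,b_k)|\ll U_j$. By the two inequalities above, this can hold for only $O(U_j)$ values of $k$.

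Thus every interval of length $U_{j+1}-U_j$ contains $O(U_j)$ elements of $\mathcal G$, and $\#\mathcal G\ll U_J+K/J$. The number to be estimated is at most $k_*+dK/J+\#\mathcal G$, and $J$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
We may assume that $\sum_{k<K}H_k(x;c)\leq c^n\sum_{k<K}S_k\ll K$. Let $A\geq1$. By Lemma~\ref{lem:deep}, there are $O(K/A)$ values of $k<K$ with $\lambda_d(\Lambda_k(x))>A$. By Lemma~\ref{lem:band} and \ref{g2}, there are $o(K)$ values with $A^{-1}\leq\lambda_d(\Lambda_k(x))\leq A$. For all other large $k$, Lemma~\ref{lem:count} gives $H_k(x;c)\geq c^nS_k-O(1/A)$. The total error is $O(K/A)+o(K)$, and $A$ is arbitrary.
\end{proof}

\subsection{Common approximations to two points}

Fix $c_2>0$ and a uniformly badly approximable compact set $B\subset F$. For $x,x'\in B$, define
\begin{equation}\label{eq:Ck}
C_k(x,x')=\sum_{q\in I_k}\log\frac1{1-\delta(q)}\ \one_{\{\max(\dz{qx},\dz{qx'})<c_2q\psi(q)\}}.
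\end{equation}
Lemma~\ref{lem:count} and \eqref{eq:bad} give
\begin{equation}\label{eq:trivial}
C_k(x,x')\leq c_2^nS_k+o(1)\qquad\text{uniformly on}\ B\times B.
\end{equation}

\begin{lemma}[Rigidity of strong correlations]\label{lem:common}
For each $\beta>0$ there is $N$ with the following property. For all large $k$ and all $x\in B$, the set $\{x'\in B:C_k(x,x')\geq\beta\}$ is covered by $N$ balls of radius $r_k$.
\end{lemma}

\begin{proof}
Suppose that $C_k(x,x')\geq\beta$, and let $y$ be a coordinate of $x'$. Consider the lattice
\[
\Lambda'=\big\{\big(e^{-k}q,\ \eps_k^{-1}(p-qx),\ \eps_k^{-1}(p'-qy)\big)\ :\ q,p'\in\Z,\ p\in\Z^n\big\}\subset\R^{d+1}.
\]
It has covolume $\delta_k/\eps_k$; let $\lambda_1'\leq\dots\leq\lambda_{d+1}'$ be its minima. A non-zero vector of $\Lambda'$ either projects to a non-zero vector of $\Lambda_k(x)$ or has length at least $\eps_k^{-1}$. By \eqref{eq:bad}, it follows that $\lambda_1'\gg\delta_k^{1/d}$.

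Each term of \eqref{eq:Ck} is at most $2\delta_k$, so $\Lambda'$ has at least $\beta/(2\delta_k)$ points in a fixed ball centered at $0$. If $r$ is the number of minima that are at most $1$, then \ref{g3} gives
\[
\lambda_1'\cdots\lambda_r'\ll\delta_k/\beta.
\]
For $r<d$ the left-hand side is $\gg\delta_k^{(d-1)/d}$, and for $r=d+1$ it is $\asymp\delta_k/\eps_k$. Both cases are impossible for large $k$. So $r=d$, and $\lambda_{d+1}'\gg\beta/\eps_k$ by \ref{g1}.

By \ref{g2}, the dual of $\Lambda'$ contains a non-zero vector of length $O(\eps_k/\beta)$. In other words, there is a non-zero integer vector $(m_0,m,m')$ such that
\[
\norm m,\ |m'|\ll1/\beta\qquad\text{and}\qquad|m_0+m\cdot x+m'y|\ll r_k/\beta.
\]
Here $m'\neq0$ for large $k$, because $\lambda_1(\Lambda_k^*(x))\gg\delta_k^{-1/d}$. Also $|m_0|\ll1/\beta$, because $B$ is bounded. So each coordinate of $x'$ lies in one of $O_\beta(1)$ intervals of length $r_k$ that depend only on $x$ and $k$.
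\end{proof}

\section{Random measures on the sets of exact order}

We turn to the proof of Theorem~\ref{thm:main}, beginning with the lower bound. Fix rational numbers $0<c_1<c_2$ and $0<s<D(c_2)$. We shall construct, simultaneously for all $c\in[c_1,c_2]$, a measure $\mu^c$ of finite $s$-energy carried by $F\cap E_\cQ(c\psi)$.

\subsection{A moment estimate}

Since $h>n$, we can choose $\alpha'<\alpha$ such that
\begin{equation}\label{eq:alpha}
\alpha'\frac hn>\alpha\qquad\text{and}\qquad\alpha'\frac hn>c_2^n\sigma+s\frac hn.
\end{equation}
The set $F\cap\Bad$ is a countable union of uniformly badly approximable compact sets. By Frostman's lemma, one of them, say $B$, carries a probability measure $\nu$ giving mass $O(r^{\alpha'})$ to every ball of radius $r$. Let $C_k$ be given by \eqref{eq:Ck}, and put $C=\sum_{k\geq0}C_k$. Double integrals and $L^p$ norms are taken with respect to $\nu\otimes\nu$.

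\begin{lemma}\label{lem:moment}
There exist $b>0$ and $p>1$ such that $\iint C_k\ll e^{-bk}$ and such that the function $e^{C(x,x')}\norm{x-x'}^{-s}$ belongs to $L^p$.
\end{lemma}

\begin{proof}
Let $q\in I_k$. The set $\{x'\in F:\dz{qx'}<c_2q\psi(q)\}$ is covered by balls of radius $O(r_k)$ that meet $F$ and are centered at points of $\frac1q\Z^n$. As $r_k\ll1/q$ and $\overline{\dim}_B\,F=\alpha$, there are at most $e^{(\alpha+o(1))k}$ such balls. By the first inequality in \eqref{eq:alpha}, their total $\nu$-measure is $O(e^{-bk})$ for some $b>0$. Since $H_k(x;c_2)\ll1$ on $B$, we obtain
\begin{equation}\label{eq:first}
\int C_k(x,x')\,d\nu(x')\ll e^{-bk}\qquad(x\in B).
\end{equation}

By the second inequality in \eqref{eq:alpha}, we can choose $a>c_2^n\sigma+sh/n$ and $p>1$ with $p^2a<\alpha'h/n$. Let $p'$ be the conjugate exponent, and choose $\beta>0$ with $pp'\beta<b/2$. With the convention $\sup\varnothing=0$, define
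\begin{align*}
u(x,x')&=\sup\{k\geq1\ :\ C_k(x,x')\geq\beta\ \text{or}\ \norm{x-x'}\leq r_k\},\\
v(x,x')&=\sup\{k\geq1\ :\ C_k(x,x')\geq k^{-2}\}.
\end{align*}
Lemma~\ref{lem:common} and \eqref{eq:first} give respectively
\[
\nu\otimes\nu(u\geq k)\ll\sum_{i\geq k}r_i^{\alpha'}=e^{-(\alpha'h/n+o(1))k}
\qquad\text{and}\qquad
\nu\otimes\nu(v\geq k)\ll e^{-bk/2}.
\]
We bound $C_k$ by \eqref{eq:trivial} when $k\leq u$, by $\beta$ when $u<k\leq v$, and by $k^{-2}$ otherwise. Since also $\norm{x-x'}>r_{u+1}$, this gives
\[
e^{C(x,x')}\norm{x-x'}^{-s}\ll e^{au+\beta v}.
\]
Both $e^{p^2au}$ and $e^{pp'\beta v}$ are integrable, so H\"older's inequality completes the proof.
\end{proof}

\subsection{Construction of the measures}

Choose positive integers $k_j$ with $k_{j+1}\geq2k_j$ and $\delta_{k_j}^{1/d}\leq j^{-2}$. Group the denominators into stages by setting
\[
J_j=\bigcup_{k_j\leq k<k_{j+1}}I_k\qquad\text{and}\qquad G_j=\sum_{k_j\leq k<k_{j+1}}C_k.
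\]
The functions $C_k$ are uniformly bounded, so $\norm{C_k}_{L^{p'}}\ll e^{-bk/p'}$. Lemma~\ref{lem:moment} and H\"older's inequality then give some $b'>0$ such that
\begin{equation}\label{eq:gamma}
\gamma_j:=\iint e^CG_j\,\big(1+\norm{x-x'}^{-s}\big)\ \ll\ e^{-b'2^j}.
\end{equation}

Fix an integer $j_0\geq4/c_1$. For $c\in[c_1,c_2]$ and $j\geq j_0$, let
\[
c^{(j)}=\frac{\lfloor jc\rfloor-1}j\in\Big(c-\frac2j,\ c-\frac1j\Big].
\]
Rounding is what allows us to treat all values of $c$ at once:
\begin{equation}\label{eq:few}
\text{as $c$ varies, the tuple $(c^{(j_0)},\dots,c^{(j)})$ takes $O(j^2)$ values.}
\end{equation}
For $q\in J_j$, define an open set and a closed set, disjoint from each other, by
\[
A_q^c=\Big\{x:\frac{\dz{qx}}{q\psi(q)}<c^{(j)}\Big\},\qquad
T_q^c=\Big\{x:c^{(j)}\leq\frac{\dz{qx}}{q\psi(q)}\leq c^{(j)}+\frac1{2j}\Big\}.
\]
If a point avoids $A_q^c$ for all large $q\in\cQ$, and lies in $T_q^c$ for infinitely many $q\in\cQ$, then it belongs to $E_\cQ(c\psi)$.

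Let $\xi_q=\one_{\{q\in\cQ\}}$. Put $\mu_j^c=f_j^c\,\nu$, where $f_{j_0-1}^c=1$ and
\[
f_j^c(x)=f_{j-1}^c(x)\prod_{q\in J_j}\frac{1-\xi_q\one_{A_q^c}(x)}{1-\delta(q)\one_{A_q^c}(x)}.
\]
The factors are independent and have mean one. For a given $q$, the product of the factors at $x$ and at $x'$ has mean $(1-\delta(q))^{-1}$ if both points lie in $A_q^c$, and mean one otherwise. Hence, conditionally on the stages before $j$, the covariance of $f_j^c(x)$ and $f_j^c(x')$ lies between $0$ and $f_{j-1}^c(x)f_{j-1}^c(x')(e^{G_j}-1)$. Moreover $\E f_{j-1}^c(x)f_{j-1}^c(x')\leq e^{C-G_j}$.

Let $g$ be a function that depends only on the stages before $j$, and suppose that $0\leq g\leq g_0$ for a deterministic bounded function $g_0$. Since $e^G-1\leq Ge^G$, the above remarks give
\begin{equation}\label{eq:increment}
\E\,|\mu_j^c(g)-\mu_{j-1}^c(g)|^2\leq\iint g_0(x)g_0(x')\,e^CG_j.
\end{equation}
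For deterministic $g\geq0$, set $X_j(g)=\sup_c|\mu_j^c(g)-\mu_{j-1}^c(g)|$. By \eqref{eq:few},
\begin{equation}\label{eq:X}
\E X_j(g)^2\ll j^2\iint g(x)g(x')\,e^CG_j.
\end{equation}
Apply this to a countable dense family of non-negative continuous functions on $B$ that contains the constant $1$. By \eqref{eq:gamma}, almost surely $\sum_jX_j(g)<\infty$ for all of them. So, almost surely, for every $c\in[c_1,c_2]$ the measures $\mu_j^c$ converge weakly to a measure $\mu^c$ on $B$. Furthermore,
\begin{equation}\label{eq:mass}
\text{all the $\mu^c$ have mass at least $\tfrac12$, with probability}\ 1-O\Big(\sum_{j\geq j_0}j\gamma_j^{1/2}\Big).
\end{equation}

\subsection{Exact order and Hausdorff dimension}

\begin{lemma}\label{lem:carried}
Almost surely, for every $c\in[c_1,c_2]$, the measure $\mu^c$ is carried by $E_\cQ(c\psi)$.
\end{lemma}

\begin{proof}
If $q\in\cQ\cap J_j$, then $\mu_i^c$ vanishes on the open set $A_q^c$ for all $i\geq j$, and so does $\mu^c$. Now consider the open set
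\[
O_j^c=\{x\ :\ x\notin T_q^c\ \text{for all}\ q\in\cQ\cap J_j\}.
\]
It remains to show that $\mu^c$-almost every point lies in only finitely many $O_j^c$.

For $j$ large, $x\in B$ and $k_j\leq k<k_{j+1}$, Lemma~\ref{lem:count} and \eqref{eq:bad} give
\[
\sum_{q\in I_k}\delta(q)\one_{T_q^c}(x)\geq H_k\big(x;c^{(j)}+\tfrac1{2j}\big)-H_k\big(x;c^{(j)}\big)\gg\frac1j,
\]
because the error term is $O(j^{-2})$. Since $A_q^c$ and $T_q^c$ are disjoint, independence yields, for some $b''>0$,
\[
\E\,\mu_j^c(O_j^c)=\int\prod_{q\in J_j}\big(1-\delta(q)\one_{T_q^c}(x)\big)\,d\nu(x)\leq e^{-b''2^j/j}.
\]
As $O_j^c$ is open,
\[
\mu^c(O_j^c)\leq\mu_j^c(O_j^c)+\sum_{i>j}|\mu_i^c(O_j^c)-\mu_{i-1}^c(O_j^c)|.
\]
Take the supremum over $c$ in each term on the right. By \eqref{eq:few} and \eqref{eq:increment}, the resulting random variable has expectation
\[
\ll j^2e^{-b''2^j/j}+\sum_{i>j}i\gamma_i^{1/2},
\]
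which is summable in $j$. So, almost surely, $\sum_j\mu^c(O_j^c)<\infty$ for all $c$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{lemma}\label{lem:energy}
Almost surely, for every $c\in[c_1,c_2]$, the measure $\mu^c$ has finite $s$-energy.
\end{lemma}

\begin{proof}
For each $m\geq0$, choose finitely many continuous functions $g_{m,i}\colon B\to[0,1]$ whose supports have diameter $O(2^{-m})$ and bounded overlap. We require that any two points of $B$ at distance at most $2^{-m}\operatorname{diam}B$ lie in a common set $\{g_{m,i}=1\}$. Then, on $B\times B$,
\[
\sum_{m,i}2^{ms}g_{m,i}(x)g_{m,i}(x')\asymp\norm{x-x'}^{-s}.
\]
By the Cauchy--Schwarz inequality, $\mu^c(g)^2\ll\nu(g)^2+\sum_jj^2X_j(g)^2$. So, for all $c$, the $s$-energy of $\mu^c$ is
\[
\ll\sum_{m,i}2^{ms}\Big(\nu(g_{m,i})^2+\sum_jj^2X_j(g_{m,i})^2\Big).
\]
By \eqref{eq:X}, the right-hand side has expectation $\ll\iint\norm{x-x'}^{-s}+\sum_jj^4\gamma_j$, which is finite.
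\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A set carrying a non-zero measure of finite $s$-energy has dimension at least $s$. Combine Lemmas~\ref{lem:carried} and \ref{lem:energy} with \eqref{eq:mass}, and let $j_0$ tend to infinity. We find that, almost surely, $\dim_H(F\cap E_\cQ(c\psi))\geq s$ for all $c\in[c_1,c_2]$. There are countably many choices of $c_1$, $c_2$ and $s$. So, almost surely,
\begin{equation}\label{eq:lower}
\dim_H\big(F\cap E_\cQ(c\psi)\big)\geq D(c)\qquad\text{whenever}\ D(c)>0.
\end{equation}

For the upper bound, fix rationals $0<c'<c$ and $\eta>0$, and an integer $K_0\geq0$. Let
\[
F'=\{x\in F\ :\ \dz{qx}\geq cq\psi(q)\ \text{for all}\ q\in\cQ\ \text{with}\ q>e^{K_0}\}.
\]
Cover $F$ by at most $e^{(\alpha h/n+o(1))K}$ balls of radius $(c-c')\psi(e^K)=e^{-(h/n+o(1))K}$. Suppose that the ball centered at $z$ meets $F'$. As $\psi$ is non-increasing, $\cQ$ then contains no $q\in(e^{K_0},e^K]$ with $\dz{qz}<c'q\psi(q)$. This has probability at most
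\[
\exp\Big(-\sum_{K_0\leq k<K}H_k(z;c')\Big).
\]
Let $K$ run through a sequence along which $\frac1K\sum_{k<K}S_k$ tends to $\sigma$. By Proposition~\ref{prop:uniform}, the last probability is at most $e^{-(c'^n\sigma-o(1))K}$, uniformly in $z$. By Markov's inequality and the Borel--Cantelli lemma, almost surely, for all large $K$ in the sequence, at most
\[
\exp\Big(\frac hn\big(D(c')+\eta\big)K\Big)
\]
of the balls meet $F'$. So $F'$ is empty if $D(c')+\eta<0$, and has dimension at most $D(c')+\eta$ otherwise.

The set $F\setminus W_\cQ(c\psi)$ is the union of the sets $F'$ over $K_0$, and it decreases as $c$ increases. Hence, almost surely, for every real $c>0$, this set is empty if $D(c)<0$, and has dimension at most $D(c)$ if $D(c)\geq0$. Finally,
\[
F\cap E_\cQ(c\psi)\subset F\setminus W_\cQ(c'\psi)\qquad\text{for all}\ c'<c.
\]
Together with \eqref{eq:lower} and the continuity of $D$, this gives both parts of the theorem.
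\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hurwitz}]
Apply Theorem~\ref{thm:main} with $F=[0,1]^n$ and $\psi=\psi_0$, so that $\sigma=V$. Part (a) follows at once. Part (b) follows from the inclusions
\[
E_\cQ(c\psi_0)\subset\{c_\cQ=c\}\subset\{c_\cQ\geq c\}\subset\R^n\setminus W_\cQ(c'\psi_0)\qquad(c'<c).
\]
The value $0$ is attained at $x=0$.
\end{proof}

\subsection{Squares and primes}

When only a small constant is required, Lemma~\ref{lem:common} is not needed, and the denominators need not come from a lattice.

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
Both sequences satisfy
\begin{equation}\label{eq:gcd}
\sum_{l\leq N}\frac1l\sum_{k\leq l}\frac{\gcd(q_k,q_l)}{q_l}\ll\log N.
\end{equation}
Indeed, the inner sum is at most $2$ for the primes, and at most $\sum_{t\mid l}1/t$ for the $m$-th powers.

For $l\geq2c$, let $A_l=\{x\in[0,1]:\dz{q_lx}<c/l\}$, which has Lebesgue measure $|A_l|=2c/l$. Let $k\leq l$ and $t=q_l/\gcd(q_k,q_l)$. Given $q_lx$ modulo $1$, the point $q_kx$ is uniformly distributed on a coset of $\frac1t\Z/\Z$. Hence $|A_k\cap A_l|\leq|A_l|(|A_k|+1/t)$. By \eqref{eq:gcd}, the sum $\sum_{l\leq N}\one_{A_l}$ has variance $O(\log N)$. Chebyshev's inequality along $N=e^{i^2}$ shows that this sum is asymptotic to $2c\log N$ almost everywhere.

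Fix $a>2c\log\frac1\tau$ and $s>0$ with $a+s<1$; if this is impossible, there is nothing to prove. There is a compact set $B\subset[0,1]$ of positive measure on which, uniformly,
\[
\log\frac1\tau\ \sum_{l\leq N}\one_{A_l}(x)\leq a\log N+O(1).
\]
Let $\nu$ be the normalized Lebesgue measure on $B$. Let $M(x,x')$ be the largest $l$ such that $A_l$ contains both $x$ and $x'$, with $M=1$ if there is none. Then
\[
\nu\otimes\nu(M\geq N)\ll\sum_{l\geq N}l^{-2}\ll N^{-1}.
\]
Since $a+s<1$, H\"older's inequality gives $\iint M^a|x-x'|^{-s}<\infty$.

For $l_0\geq2c$, consider the martingale of measures $f_N\nu$, where
\[
f_N(x)=\prod_{l_0\leq l\leq N,\ x\in A_l}\tau^{-1}\one_{\{l\notin\mathcal L\}}.
\]
One has $\E f_N(x)f_N(x')\ll M(x,x')^a$, and this expectation equals $1$ if $M(x,x')<l_0$. So the martingale converges weakly, almost surely, to a measure $\mu$, and its total mass converges in $L^2$. By lower semicontinuity and Fatou's lemma, $\mu$ has finite $s$-energy almost surely. It vanishes on $A_l$ for every $l\geq l_0$ in $\mathcal L$. Its mass has mean one and variance $O(\iint_{M\geq l_0}M^a)$, which tends to zero as $l_0$ tends to infinity. Hence the set in the theorem almost surely has dimension at least $s$. Letting $a$ and $s$ approach their limiting values gives the stated bound, and letting $c$ tend to zero gives the last assertion.
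\end{proof}

\section*{Conclusion}

We end with three questions left open by these results.

\bigskip
\noindent\textbf{The endpoint.}
Theorem~\ref{thm:hurwitz} shows that $\{c_\cQ=c_*\}$ has dimension zero, but does not say whether it is empty. By analogy with Shepp's theorem, one may look for a series whose convergence decides whether $W_\cQ(\psi)=\R^n$ when $\psi\sim c_*\psi_0$.

\bigskip
\noindent\textbf{Functions that leave the critical order.}
The assumption $\psi\gg\psi_0$ enters through Lemma~\ref{lem:deep}. Without it, a point may come very close to a rational while $\psi$ is small, and then avoid approximations over a long range where $\psi$ is critical. A formula for all non-increasing functions would have to take this effect into account.

\bigskip
\noindent\textbf{Deterministic denominators.}
The bound in Theorem~\ref{thm:squares} is non-trivial for $c<1/(2\log\frac1\tau)$, so it degenerates only logarithmically as the deletion probability tends to zero. Whether a positive constant survives at $\tau=0$ is the original problem for the squares and the primes.

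\begin{thebibliography}{99}

\bibitem{bds} P.~Bandi and N.~de Saxc\'e, \emph{Hausdorff dimension and exact approximation order in $\R^n$}, arXiv preprint, December 2023.

\bibitem{beresnevich} V.~Beresnevich, \emph{Badly approximable points on manifolds}, Invent. Math. 202 (2015).

\bibitem{bugeaud} Y.~Bugeaud, \emph{Sets of exact approximation order by rational numbers}, Math. Ann. 327 (2003).

\bibitem{bm} Y.~Bugeaud and C.~G. Moreira, \emph{Sets of exact approximation order by rational numbers III}, Acta Arith. 146 (2011).

\bibitem{cassels} J.~W.~S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem{dani} S.~G. Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. 359 (1985).

\bibitem{dm} H.~Davenport and K.~Mahler, \emph{Simultaneous Diophantine approximation}, Duke Math. J. 13 (1946).

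\bibitem{hall} M.~Hall, \emph{On the sum and product of continued fractions}, Ann. of Math. 48 (1947).

\bibitem{hallray} \emph{Hall's ray and level sets in weighted Lagrange spectra}, preprint, arXiv:2612.44598.

\bibitem{hlw} Y.~He, B.~Li and B.~Wang, \emph{Hausdorff dimension for exactly approximable matrices}, arXiv:2610.03442.

\bibitem{jarnik} V.~Jarn\'ik, \emph{\"Uber die simultanen diophantischen Approximationen}, Math. Z. 33 (1931).

\bibitem{kahane} J.-P. Kahane, \emph{Some random series of functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem{kahane2} J.-P. Kahane, \emph{Positive martingales and random measures}, Chinese Ann. Math. Ser. B 8 (1987).

\bibitem{kleinbock} D.~Kleinbock, \emph{Density of the multidimensional Lagrange spectrum}, arXiv:2608.30735.

\bibitem{kw} D.~Kleinbock and B.~Weiss, \emph{Badly approximable vectors on fractals}, Israel J. Math. 149 (2005).

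\bibitem{moreira} C.~G. Moreira, \emph{Geometric properties of the Markov and Lagrange spectra}, Ann. of Math. 188 (2018).

\bibitem{mosh} N.~G. Moshchevitin, \emph{On small fractional parts of polynomials}, J. Number Theory 129 (2009).

\bibitem{ps} Y.~Peres and W.~Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. 42 (2010).

\bibitem{ramirez} F.~A. Ram\'irez, \emph{Khintchine's theorem with random fractions}, Mathematika 66 (2020).

\bibitem{schmidt} W.~M. Schmidt, \emph{Badly approximable systems of linear forms}, J. Number Theory 1 (1969).

\bibitem{ss} W.~M. Schmidt and L.~Summerer, \emph{Parametric geometry of numbers and applications}, Acta Arith. 140 (2009).

\bibitem{shepp} L.~A. Shepp, \emph{Covering the circle with random arcs}, Israel J. Math. 11 (1972).

\end{thebibliography}

\end{document}
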